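\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\tX}{\widetilde{X}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tT}{\widetilde{\Theta}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\ty}{\widetilde{y}}
\newcommand{\tz}{\widetilde{z}}
\newcommand{\st}{\widetilde{\sigma}}
\newcommand{\rt}{\widetilde{\rho}}
\newcommand{\bt}{\widetilde{\beta}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title{A short convergence proof for dynamic parameter learning in the Lorenz system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlson, Hudson, Larios, Martinez, Ng and Whitehead showed that the parameters of the Lorenz system can be learned from partial observations by nudging a model and correcting its parameters each time it has relaxed. We give a one-page proof of their convergence theorems. The nudged solution is compared with an explicit shift of the true trajectory, after which one energy inequality and one scalar integration suffice. The same argument handles one, two or three unknown parameters. It lowers the required nudging strength from order $\veps^{-2}$ to order $\veps^{-1}$, where $\veps$ is the non-degeneracy tolerance, and it also yields convergence with a fixed waiting time between updates.
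\end{abstract}

\maketitle

{\noindent\small\textbf{Keywords:} parameter estimation, continuous data assimilation, nudging, Lorenz equations, correctors}

\section{Introduction}

A differential equation can be used for prediction only once its coefficients are known, and often the only evidence about them is a record of a few state variables. Nudging offers a way to use such a record as it arrives. One runs a copy of the model with a feedback term that pulls it toward the data, as in the scheme of Azouani, Olson and Titi \cite{AOT}. If the coefficients are right, the copy synchronizes with the true state. If they are wrong, a mismatch persists, and Carlson, Hudson and Larios \cite{CHL} proposed using this mismatch to correct them.

For the Lorenz system \cite{Lorenz}, convergence of this procedure was established by Carlson, Hudson, Larios, Martinez, Ng and Whitehead \cite[Theorems 2.2 and 2.3]{CHLMNW}. They show that, for strong nudging and under a non-degeneracy condition, each update at least halves the parameter error. Their proof writes the error left by an update in terms of the state error and its time derivative. After an energy estimate for the former, they differentiate the error equations and carry out a longer energy estimate for the latter. The two-parameter theorem needs three further estimates, and its proof is sketched.

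Time derivatives of the error remain central in later work. Martinez \cite{Martinez} estimates them to treat the viscosity of the two-dimensional Navier--Stokes equations, and avoids them for a second, different update formula. The general convergence theorem of Martinez, Murri and Whitehead \cite{MMW} for updates of this type takes bounds on the state error and on the derivative of its observed part as a hypothesis, to be verified for each system. Newey, Whitehead and Carlson \cite{NWC} interpret the update as Newton's method by formally expanding the parameter sensitivities for strong nudging. Newey and Whitehead \cite{NW} justify that expansion in finite dimensions and apply it to gradient descent. Their analysis goes through the sensitivity equations and a bound on the derivative of the nudged solution. A different estimator for the Lorenz system, which minimizes a time-averaged mismatch, is studied in \cite{ABH}.

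The proof given here uses neither a differentiated system nor sensitivity equations. We shift the true trajectory by an explicit small amount, chosen so that the feedback term cancels the parameter error exactly. The shifted curve almost solves the nudged system, so the usual synchronization argument shows that the nudged solution follows it. Along this curve, the update formula returns the true parameter up to a small error.

The ingredients have precedents. The shift is the leading-order balance from which the update is derived in \cite[Section 2.1]{CHLMNW}, and it corresponds to the leading term of the expansion in \cite{NWC,NW}. Subtracting such a quasi-steady term is a standard device of singular perturbation theory \cite{KKO}. The cancellation in our energy inequality is the familiar one for Lorenz synchronization \cite{HOT,LSS,CHLMNW}, and variation of constants in the observed components is also used in \cite{NW}. What we add is the observation that, if the shift is evaluated on the \emph{true} trajectory and subtracted \emph{before} any estimate is made, these ingredients give the whole theorem. No result from the works above is used in the proofs.

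Section \ref{sect:multi} sets up the algorithm, states the results and compares them with those of \cite{CHLMNW}. Section \ref{sect:proofs} contains the proofs, and Section \ref{sect:conclusion} closes with some remarks on their scope.

\section{Multi-parameter recovery}\label{sect:multi}

\subsection{Derivation of the update formula}

Write $X=(x,y,z)$ and $\Theta=(\sigma,\rho,\beta)$, where $\sigma,\rho,\beta>0$. The Lorenz system is
\begin{equation}\label{eq:Lor}
\dot X=F(X;\Theta):=\big(\sigma(y-x),\ \rho x-y-xz,\ xy-\beta z\big).
\end{equation}
As in \cite{CHLMNW}, we fix a solution that lies in an absorbing ball. All we assume about it is that
\begin{equation}\label{eq:ball}
x^2+y^2+(z-\rho-\sigma)^2\le R^2\qquad\text{for all }t\ge0.
\end{equation}

Let $J\subset\{1,2,3\}$ be nonempty. For $i\in J$, the component $X_i$ is observed, the parameter $\Theta_i$ is unknown, and $\mu_i>0$ is a nudging strength. For $i\notin J$, the parameter $\Theta_i$ is known and $\mu_i=0$. Put
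\[
\Lambda=\operatorname{diag}(\mu_1,\mu_2,\mu_3),\qquad \mu=\min_{i\in J}\mu_i .
\]
A \emph{guess} is a vector $\tT=(\st,\rt,\bt)$ with $\tT_i=\Theta_i$ for $i\notin J$. We call it \emph{positive} if all its entries are positive. The nudged system for $\tX=(\tx,\ty,\tz)$ is
\begin{equation}\label{eq:nudged}
\dot{\tX}=F(\tX;\tT)-\Lambda(\tX-X).
\end{equation}
Its solutions exist for all forward time, because the quadratic part of $F(\tX;\tT)$ is orthogonal to $\tX$.

Each parameter enters one equation, and it does so linearly. With $d=\tT-\Theta$,
\begin{equation}\label{eq:affine}
F_i(X;\tT)-F_i(X;\Theta)=d_i\,\phi_i(X),\qquad \phi(X):=(y-x,\ x,\ -z).
\end{equation}
The feedback term in \eqref{eq:nudged} balances this discrepancy when $\mu_i(\tX_i-X_i)=d_i\phi_i(X)$. Solving for $d_i$, and replacing $\phi_i(X)$ by the computable quantity $\phi_i(\tX)$, leads to the algorithm of \cite{CHLMNW}. Choose any initial state $\tX(0)$, a guess $\Theta^0$, and times $0=t_0<t_1<\cdots$. On $[t_n,t_{n+1}]$, continue $\tX$ by solving \eqref{eq:nudged} with $\tT=\Theta^n$. Then define the next guess by
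\begin{equation}\label{eq:update}
\Theta^{n+1}_i=\Theta^n_i-\mu_i\,\frac{\tX_i-X_i}{\phi_i(\tX)}\bigg|_{t=t_{n+1}},\qquad i\in J.
\end{equation}
We write $\Theta^n=(\sigma_n,\rho_n,\beta_n)$, and denote the parameter and state errors by
\[
D_n=|\sigma_n-\sigma|+|\rho_n-\rho|+|\beta_n-\beta|,\qquad E_n=|\tX(t_n)-X(t_n)|.
\]

\subsection{Statements of main theorems}

Updates are made after the nudged system has relaxed. To quantify this, let $\log_+r=\log\max\{1,r\}$ and
\begin{equation}\label{eq:T}
T(r)=\frac{2}{\kappa}\log_+r+\frac{\log\mu}{\mu},\qquad \kappa=\min\{1,\beta\}.
\end{equation}

\begin{Thm}\label{thm:main}
Suppose that $1\in J$. Let $M\ge1$ and $C=4M^2/\kappa$. There is a constant $C'>0$, depending only on $\sigma,\rho,\beta,R,M$, with the following property. Let $\veps>0$, let $\Theta^0$ be a positive guess with $D_0\le M$, and assume that
\begin{equation}\label{cond:large}
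\mu\ge C(1+\sigma+\rho+\beta+R)^2
\end{equation}
and
\begin{equation}\label{cond:eps}
\mu\ge\nu:=\max\{1,\,C'/\veps\}.
\end{equation}
Suppose that, for $0\le n\le N$, we have $D_n>0$ and the update at $t_{n+1}$ is made after relaxation,
\begin{equation}\label{cond:relax}
t_{n+1}-t_n\ge T(\nu E_n/D_n),
\end{equation}
and is non-degenerate,
\begin{equation}\label{cond:nondeg}
|\phi_i(\tX(t_{n+1}))|\ge\veps\qquad\text{for all }i\in J.
\end{equation}
Then $\Theta^{n+1}$ is positive and $D_{n+1}\le\frac12D_n$ for $0\le n\le N$.
\end{Thm}

The case $D_n=0$ is set aside because the parameters have then been found exactly. If one asks only for geometric convergence, the waiting time after the first update need not depend on the current errors.

\begin{Cor}\label{cor:fixed}
There is $T_*>0$, depending only on $\sigma,\rho,\beta,R,M$, with the following property. In Theorem \ref{thm:main}, drop the assumption $D_n>0$ and replace \eqref{cond:relax} by
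\[
t_1\ge T(\nu E_0/M),\qquad t_{n+1}-t_n\ge T_*\quad(1\le n\le N).
\]
Then $\Theta^n$ is positive and $D_n\le2^{-n}M$ for $0\le n\le N+1$.
\end{Cor}

Analogous statements for other sets of unknown parameters are asserted in \cite{CHLMNW}. The next result settles the three sets that Theorem \ref{thm:main} does not cover.

\begin{Thm}\label{thm:other}
Theorem \ref{thm:main} and Corollary \ref{cor:fixed} also hold for $J=\{2\}$ and $J=\{2,3\}$, with $\kappa=\min\{1,\sigma,\beta\}$ in \eqref{eq:T} and with a suitable $C$ depending only on $\sigma,\rho,\beta,R,M$. For $J=\{3\}$, the conclusion of Theorem \ref{thm:main} can fail however large $\mu_3$ and $t_1$ are.
\end{Thm}

\subsection{Comparison with the original statements}

Theorem 2.2 of \cite{CHLMNW} is the case $J=\{1\}$ of Theorem \ref{thm:main}, where \eqref{cond:nondeg} reads $|\ty-\tx|\ge\veps$. Theorem 2.3 of \cite{CHLMNW} is the case $J=\{1,2\}$, where also $|\tx|\ge\veps$. As there, the initial state of the model is arbitrary and no relation between $\mu_1$ and $\mu_2$ is required. Those theorems assume \eqref{cond:large} and a lower bound on $\mu$ of order $\veps^{-2}$. This is more than we need: since $\mu\ge1$, the inequality $\mu\ge(C')^2/\veps^2$ implies \eqref{cond:eps}.

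Condition \eqref{cond:relax} makes explicit a convention of \cite{CHLMNW}. The theorems there do not display a condition on the spacing of the updates. However, the algorithm is described as updating only after relaxation (Section 2.1 there), and the proof selects each $t_{n+1}$ after a logarithmic waiting time (Section 4.2 there). Without such a convention the conclusion is false. To see this, take $J=\{1\}$, $\sigma_0\ne\sigma$, and $\tX(0)=X(0)$ with $|y(0)-x(0)|>\veps$. For any fixed $\mu_1$, an update at a sufficiently small time $t_1$ is non-degenerate, yet $\sigma_1\to\sigma_0$ as $t_1\to0$.

For $J=\{1\}$, the first of the two waiting times in \cite{CHLMNW}, that of Proposition 4.1, is the positive part of
\[
\frac2\kappa\log\frac{\kappa(\mu_1+\sigma_n)E_n^2}{8R^2D_n^2}.
\]
The first term of $T(\nu E_n/D_n)$ is at most half of this once $\mu_1\ge8R^2\nu^2/\kappa$, a requirement of the same form as the original hypotheses. Our second term, $\mu^{-1}\log\mu$, takes the place of the waiting time in Proposition 4.3 there, which depends on the derivative of the error.

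\section{Proofs of main results}\label{sect:proofs}

We write $a\lesssim b$ if $a\le cb$ for some $c$ depending only on $\sigma,\rho,\beta,R,M$.

\subsection{An a priori estimate}

Everything follows from one estimate for the nudged system with a fixed guess.

\begin{Prop}\label{prop:key}
Suppose that $1\in J$ and that \eqref{cond:large} holds with $C=4M^2/\kappa$. Let $\tT=\Theta+d$ be a positive guess with $D:=\sum_i|d_i|\le M$, and let $\eta>0$ satisfy $D/\mu\le\eta\le M$. Let $\tX$ solve \eqref{eq:nudged} for $t\ge t_*\ge0$, and put $E=|\tX(t_*)-X(t_*)|$. Then, for all $t\ge t_*+T(E/\eta)$ and $i\in J$,
\begin{equation}\label{eq:key}
|\tX-X|\le K\eta,\qquad \big|d_i\phi_i(\tX)-\mu_i(\tX_i-X_i)\big|\le K\eta,
\end{equation}
where $K>0$ depends only on $\sigma,\rho,\beta,R,M$.
\end{Prop}

\begin{proof}
Write $\tF=F(\,\cdot\,;\tT)$. Since $D\le M$, this polynomial field is Lipschitz on each bounded set, uniformly in $\tT$.

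\smallskip
\emph{Step 1: shift the true trajectory.} Define
\[
q_i=\frac{d_i\phi_i(X)}{\mu_i}\quad(i\in J),\qquad q_i=0\quad(i\notin J),\qquad Y=X+q,\qquad \xi=\tX-Y.
\]
By \eqref{eq:Lor} and \eqref{eq:ball}, both $X$ and $\dot X$ are bounded, so $|q|+|\dot q|\lesssim\eta$. Moreover, $|q|\le M(2R+\rho+\sigma)/\mu\le1$ by \eqref{cond:large}. Identity \eqref{eq:affine} says that $\dot X=\tF(X)-\Lambda q$. When we subtract $\dot Y=\dot X+\dot q$ from \eqref{eq:nudged}, the terms $\Lambda q$ cancel, and we obtain
\begin{equation}\label{eq:xi}
\dot\xi+\Lambda\xi=\tF(\tX)-\tF(Y)+f,\qquad f:=\tF(Y)-\tF(X)-\dot q,\qquad |f|\lesssim\eta.
\end{equation}

\emph{Step 2: synchronize.} Direct computation gives
\begin{equation}\label{eq:difference}
\tF(\tX)-\tF(Y)=\big(\st(\xi_2-\xi_1),\ \ (\rt-Y_3)\xi_1-\xi_2-\tx\xi_3,\ \ Y_2\xi_1+\tx\xi_2-\bt\xi_3\big).
\end{equation}
Take the inner product of \eqref{eq:xi} with $\xi$. The terms containing $\tx$ cancel. Also $\st>0$, $\mu_2+1\ge\kappa$ and $\mu_3+\bt\ge\kappa$, the last because either $\mu_3\ge1$ or $\bt=\beta$. Hence
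\[
\frac12\frac{d}{dt}|\xi|^2\le-\mu_1\xi_1^2-\kappa(\xi_2^2+\xi_3^2)+\xi_1\big[(\st+\rt-Y_3)\xi_2+Y_2\xi_3\big]+|f||\xi|.
\]
The vector $(\st+\rt-Y_3,\,Y_2)=(\sigma+\rho-z,\,y)+(d_1+d_2,\,0)+(-q_3,\,q_2)$ has length at most $B:=R+M+1$. The term with the bracket is therefore at most $\frac{B^2}{2\kappa}\xi_1^2+\frac\kappa2(\xi_2^2+\xi_3^2)$. Since $B\le2M(1+R)$, condition \eqref{cond:large} gives $\mu_1\ge B^2/\kappa\ge\frac{B^2}{2\kappa}+\frac\kappa2$. Thus
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}|\xi|^2\le-\frac\kappa2|\xi|^2+|f||\xi|.
\end{equation}
Apply Gr\"onwall's inequality to $|\xi|$ on the intervals where it is nonzero, and use $|\xi(t_*)|\le E+|q(t_*)|$. This gives $|\xi(t)|\lesssim e^{-\kappa(t-t_*)/2}E+\eta$, so that
\begin{equation}\label{eq:small}
|\xi(t)|\lesssim\eta\qquad\text{for }t\ge s:=t_*+\frac2\kappa\log_+\frac E\eta .
\end{equation}
As $\tX-X=q+\xi$, the first bound in \eqref{eq:key} follows.

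\smallskip
\emph{Step 3: integrate the observed components.} For $t\ge s$ we now have $|\tX|+|Y|\lesssim1$, so \eqref{eq:xi} and \eqref{eq:small} give $|\dot\xi_i+\mu_i\xi_i|\lesssim\eta$. For $i\in J$, variation of constants yields
\[
\mu_i|\xi_i(t)|\lesssim\big(\mu_ie^{-\mu_i(t-s)}+1\big)\eta .
\]
If $t\ge t_*+T(E/\eta)$, then $t-s\ge\mu^{-1}\log\mu\ge\mu_i^{-1}\log\mu_i$, because $\mu_i\ge\mu\ge4$. For such $t$ we conclude that $\mu_i|\xi_i|\lesssim\eta$. Finally, $\phi$ is linear and $\mu_iq_i=d_i\phi_i(X)$, so
\[
d_i\phi_i(\tX)-\mu_i(\tX_i-X_i)=d_i\phi_i(q+\xi)-\mu_i\xi_i .
\]
Both terms on the right have absolute value $\lesssim\eta$, which is the second bound in \eqref{eq:key}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:fixed}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=\min\{1,\sigma,\rho,\beta\}$ and $C'=6KM/m$. Suppose that $\Theta^n$ is positive and $D_n\le M$, as is the case for $n=0$. By \eqref{cond:eps} and \eqref{cond:relax}, Proposition \ref{prop:key} applies at $t=t_{n+1}$ with $\tT=\Theta^n$, $t_*=t_n$ and $\eta=D_n/\nu$. At that time, \eqref{eq:update} reads
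\[
(\Theta_i^{n+1}-\Theta_i)\,\phi_i(\tX)=d_i\phi_i(\tX)-\mu_i(\tX_i-X_i),\qquad i\in J.
\]
Using \eqref{eq:key} and \eqref{cond:nondeg}, and summing over $i\in J$, we find
\begin{equation}\label{eq:step}
D_{n+1}\le\frac{3K\eta}{\veps}\le\frac{m}{2M}\,\nu\eta .
\end{equation}
Since $\nu\eta=D_n\le M$, this gives both $D_{n+1}\le D_n/2$ and $D_{n+1}\le m/2$. The latter shows that $\Theta^{n+1}$ is positive, and the theorem follows by induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
Put $T_*=1+\frac2\kappa\log_+(2K)$, and repeat the induction with $\eta=\eta_n:=2^{-n}M/\nu$. Suppose that $\Theta^n$ is positive, $D_n\le2^{-n}M$ and $t_{n+1}-t_n\ge T(E_n/\eta_n)$, as is the case for $n=0$. Then \eqref{eq:step} shows that $D_{n+1}\le2^{-n-1}M$ and that $\Theta^{n+1}$ is positive. The first bound in \eqref{eq:key} gives $E_{n+1}\le2K\eta_{n+1}$. Hence $T(E_{n+1}/\eta_{n+1})\le T_*$, and the induction continues.
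\end{proof}

\subsection{Proof of Theorem \ref{thm:other}}

The hypothesis $1\in J$ was used only to obtain \eqref{eq:energy}. Let $J=\{2\}$ or $J=\{2,3\}$, so that $\mu_1=0$ and $\st=\sigma$. Take $\kappa=\min\{1,\sigma,\beta\}$ and $C\ge4M^2$. We use a weighted norm, as is done for synchronization in \cite{NW}:
\[
\|\xi\|^2=\lambda\xi_1^2+\xi_2^2+\xi_3^2,\qquad \lambda=2B^2/\kappa^2 .
\]
By \eqref{eq:xi} and \eqref{eq:difference},
\[
\frac12\frac{d}{dt}\|\xi\|^2\le-\lambda\kappa\xi_1^2-(\mu_2+1)\xi_2^2-\kappa\xi_3^2+(\lambda\sigma+\rt-Y_3)\xi_1\xi_2+Y_2\xi_1\xi_3+\|f\|\|\xi\|.
\]
Since $|\rt-Y_3|\le\sigma+B$ and $|Y_2|\le B$, the two cross terms are at most
\[
\frac{\lambda\kappa}4\xi_1^2+\frac{(\lambda\sigma+\sigma+B)^2}{\lambda\kappa}\xi_2^2
\qquad\text{and}\qquad
\frac{\lambda\kappa}4\xi_1^2+\frac\kappa2\xi_3^2,
\]
respectively. If also $C\ge(\lambda\sigma+\sigma+B)^2/(\lambda\kappa)$, then \eqref{eq:energy} holds with $\|\cdot\|$ in place of $|\cdot|$. As $|\xi|\le\|\xi\|\lesssim|\xi|$, we recover \eqref{eq:small}, and the rest of the proofs is unchanged.

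Now let $J=\{3\}$ and $\rho>1$, and let $X$ be the equilibrium with $x=y=\sqrt{\beta(\rho-1)}$ and $z=\rho-1$. Take $\beta_0=2\beta$ and $\mu_3\ge\beta_0$. The point $\tX=(0,0,\mu_3z/(\mu_3+\beta_0))$ is a steady state of \eqref{eq:nudged}, and it satisfies \eqref{cond:nondeg} with $\veps=(\rho-1)/2$. At this point $\mu_3(\tz-z)=-\beta_0\tz$, so \eqref{eq:update} returns $\beta_1=0$ for every $t_1$. Thus $D_1=D_0=\beta$, and positivity is lost. \qed

\medskip
This example is consistent with the numerical failure reported in \cite[Section 3.6]{CHLMNW} when only $z$ is observed.

\section{Conclusion}\label{sect:conclusion}

The convergence theorems of \cite{CHLMNW} reduce to the synchronization estimate for the Lorenz system, applied to a shifted reference trajectory. The only derivative that has to be bounded is that of the true solution, and its bound is read off from the equation. Apart from this, the proof uses that each unknown parameter enters linearly in an observed equation, and that the nudged system contracts toward bounded curves that nearly solve it.

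As in \cite{CHLMNW}, the observations are exact and continuous in time, the constants depend on the true parameters, and non-degeneracy is assumed at the update times. Noisy or discrete observations are not treated here.

\end{document}
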